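\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}

\title{Decomposing Graphs Close to Bipartite Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq 3$ and let $G$ be a graph with $n$ vertices, $m$ edges, maximum
degree at most~$k$ and no component isomorphic to~$K_{k+1}$. Bonamy,
Dabrowski, Feghali, Johnson and Paulusma showed how to split $G$ into an
independent set and a $(k-2)$-degenerate induced subgraph in $O(kn^2)$ time
and, by a separate method, in $O(n)$ time if $k=3$. Corsini et al.\ later
achieved linear time for all~$k$ by analysing the distance layers of an
end-block. We give a short, self-contained proof of the $O(n+m)$ bound. It
needs one graph search and a greedy rule, and it uses no block decomposition,
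reduction rules or recursion. With small changes, the proof also splits $G$
into a $p$-degenerate and a $q$-degenerate subgraph whenever $p+q=k-2$.
\end{abstract}

\section{Introduction}\label{s-intro}

Brooks' Theorem~\cite{Br41} tells us that, for $k\geq 3$, the complete graph
$K_{k+1}$ is the only connected graph of maximum degree~$k$ that is not
$k$-colourable. One can ask for more than a colouring. A graph is
\emph{$d$-degenerate} if it can be built by adding vertices one at a time, each
with at most~$d$ neighbours among those already present. Such a graph is
$(d+1)$-colourable. Following~\cite{BDFJP}, we call a partition $(A,B)$ of the
vertex set of a graph~$G$ a \emph{$k$-degenerate decomposition} if $A$ is
independent and $G[B]$ is $(k-2)$-degenerate. Every graph with such a
decomposition is $k$-colourable. When $k=3$, the set $B$ induces a forest and
the decomposition is called \emph{near-bipartite}.

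\medskip
\noindent
{\bf Research Question.}
The need to construct these decompositions arose in work of Feghali, Johnson
and Paulusma~\cite{FJP16} on colouring reconfiguration. Efficient algorithms
are now known, but they rest on substantial case analyses. We therefore ask:

\medskip
\noindent
{\em Is there a short argument that produces, in linear time, a $k$-degenerate
decomposition of a graph of maximum degree~$k$?}

\subsection{Known Existence Results}

Let $k\geq 3$ and $p,q\geq 0$ with $p+q=k-2$. Borodin~\cite{Bo76} and,
independently, Bollob\'as and Manvel~\cite{BM79} proved that every connected
graph of maximum degree~$k$ other than $K_{k+1}$ splits into a $p$-degenerate
and a $q$-degenerate induced subgraph. The case $p=0$ gives a $k$-degenerate
decomposition. Borodin, Kostochka and Toft~\cite{BKT00} allowed the degeneracy
bounds to vary from vertex to vertex. Matamala~\cite{Ma07} showed that the
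$p$-degenerate part can be taken of maximum size, extending results of
Catlin~\cite{Ca79} and of Catlin and Lai~\cite{CL95}.

\subsection{Known Algorithmic Results}

\noindent
{\bf An Independent Set and a Degenerate Graph.}
Bonamy et al.\ gave two algorithms for finding a $k$-degenerate
decomposition~\cite[Theorems~6 and~7]{BDFJP}. The first is for $k=3$; it has
nine reduction rules and runs in $O(n)$ time. The second is for all $k\geq 3$
and runs in $O(kn^2)$ time. It examines a sequence of separating pairs of
vertices until it meets one of four configurations, each of which has its own
lemma.

\medskip
\noindent
{\bf Generalizations.}
Abu-Khzam, Feghali and Heggernes~\cite{AFH20} obtained linear time for
partitions into independent sets and forests. Corsini et al.~\cite{CDFGLT23}
obtained it for arbitrary degeneracy bounds, and theirs is the work closest to
ours. They compute an end-block and treat a subdivided $K_{k+1}$ separately.
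In any other end-block, they find a suitable set of neighbours of one vertex
by a three-case analysis of the last layers of a breadth-first search.
Gon\c{c}alves, Picasarri-Arrieta and Reinald~\cite{GPR24} gave a linear-time
algorithm for the much more general problem of variable degeneracy in
digraphs. Crane et al.~\cite{CFLSW26} recently used greedy algorithms to bound
the number of degenerate partitions from below.

\medskip
\noindent
{\bf Colourings.}
The model for most of these algorithms is Lov\'asz's proof of Brooks'
Theorem~\cite{Lo75}, which deals with cut vertices by permuting colours. This
is not available here, as $A$ and $B$ play different roles. Zaj\k{a}c~\cite{Za18}
avoids connectivity arguments by giving a vertex the colour already on a second
neighbour of the last vertex to be coloured. This does not transfer directly
either: two neighbours in~$A$ help the last vertex, but two neighbours in~$B$
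need not.

\subsection{Our Results}

In Section~\ref{s-main} we give a new proof of the following theorem. As
$m\leq kn/2$, it contains both algorithmic theorems of Bonamy et al. The
running time matches that of~\cite{CDFGLT23}; our contribution is the proof.

\begin{theorem}\label{t-main}
Let $k\geq 3$, and let $G$ be a graph with $n$ vertices, $m$ edges, maximum
degree at most~$k$ and no component isomorphic to $K_{k+1}$. Then we can find a
$k$-degenerate decomposition of~$G$ in $O(n+m)$ time.
\end{theorem}

The idea is to grow a connected set~$D$ for as long as it fails to dominate the
graph, and then to take \emph{any} vertex~$r$ that it misses and \emph{any} two
non-adjacent neighbours $x,y$ of~$r$. Either $G-\{x,y\}$ is connected, which is
what a greedy algorithm needs, or $x$ and $y$ are the only neighbours of~$D$,
which is easy to handle directly.

The ingredients have precedents. Lemma~\ref{l-greedy} combines Lov\'asz's
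ordering~\cite{Lo75} with the greedy rule of~\cite[Lemma~8]{FJP16}
and~\cite[Lemma~1]{BDFJP}. Starting with two non-adjacent neighbours of the
last vertex is also Lov\'asz's idea, and our second case concerns the same
configuration as~\cite[Lemma~3]{BDFJP}. Taking a maximal connected
non-dominating set, as in Lemma~\ref{l-search}, is a standard device in the
study of chordal graphs and minimal separators; Berry and Bordat~\cite{BB98}
found a closely related structure at the end of a lexicographic breadth-first
search (see also~\cite{ACTV15}). What is new, as far as we know, is that this
device replaces all of the connectivity analysis in~\cite{BDFJP}
and~\cite{CDFGLT23}. We prove everything that we use.

In Section~\ref{s-pq} we adapt the proof to arbitrary $p$ and~$q$, and in
Section~\ref{s-con} we pose an open problem. The \NP-completeness result and
the recolouring arguments of~\cite{BDFJP} are separate from the decomposition
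theorem, and we do not reprove them. The recolouring algorithm uses the
decomposition as a black box, so Theorem~\ref{t-main} can be substituted there.

\section{Linear Time for Graphs of Maximum Degree at Most~$k$}\label{s-main}

Let $G=(V,E)$ be given by adjacency lists. A non-empty set $U\subseteq V$ is
\emph{connected} if $G[U]$ is connected, and $N(U)$ denotes the set of vertices
outside~$U$ with a neighbour in~$U$.

We start with $A=B=\emptyset$ and \emph{place} vertices in $A$ or~$B$, never
moving them afterwards. A vertex may be placed in~$A$ if it has no neighbour
in~$A$, and in~$B$ if it has at most $k-2$ neighbours in~$B$. Once every vertex
has been placed, $(A,B)$ is a $k$-degenerate decomposition.

\begin{lemma}\label{l-greedy}
Let $G$ have maximum degree at most~$k$, and let $U$ be a connected set of
unplaced vertices. Suppose that we are given a vertex $z\in U$ that has
\begin{enumerate}[(i)]
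\item degree less than~$k$, or
\item an unplaced neighbour outside~$U$, or
\item at least two neighbours in~$A$.
\end{enumerate}
Then we can place all the vertices of~$U$ in $O(n+m)$ time.
\end{lemma}

\begin{proof}
Search $G[U]$ breadth-first from~$z$, and take the vertices in reverse order of
discovery. Place the current vertex~$v$ in~$A$ if it has no neighbour in~$A$,
and in~$B$ otherwise. We must check that in the latter case $v$ has at most
$k-2$ neighbours in~$B$. If $v\neq z$, then $v$ has a neighbour in~$A$, and its
parent in the search tree is still unplaced. If $v=z$, then $v$ has a neighbour
in~$A$, and each of (i)--(iii) lowers the count by one more.\qed
\end{proof}

\begin{lemma}\label{l-search}
Let $G$ be connected and not complete. In $O(n+m)$ time we can partition $V$
into non-empty sets $D$, $S$ and~$R$ such that $D$ is connected, $S=N(D)$, and
every vertex of~$S$ is adjacent to every vertex of~$R$.
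\end{lemma}

\begin{proof}
Choose a vertex~$v$ of degree less than $n-1$, and start with $D=\{v\}$,
$S=N(v)$ and $R=V\setminus(D\cup S)$. Examine each vertex~$s$ once, at any time
after it enters~$S$. If $s$ is adjacent to all of~$R$, then leave it in~$S$.
Otherwise move $s$ to~$D$, and move its neighbours in~$R$ to~$S$.

Throughout, $D$ is connected, $S=N(D)$ and $R\neq\emptyset$. Hence
$S\neq\emptyset$, as $G$ is connected. Since $R$ only shrinks, a vertex that is
left in~$S$ remains adjacent to all of~$R$. To examine~$s$, we count its
neighbours in~$R$ and compare the result with~$|R|$, which we store. So each
examination takes $O(\deg(s))$ time.\qed
\end{proof}

We can now prove the main result.

\medskip
\noindent
{\em Proof of Theorem~\ref{t-main}.}
By treating the components separately, we may assume that $G$ is connected. If
some vertex has degree less than~$k$, then we apply Lemma~\ref{l-greedy} with
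$U=V$. So let $G$ be $k$-regular. It is not complete, and
Lemma~\ref{l-search} gives us $D$, $S$ and~$R$. Choose any $r\in R$. As
$G\neq K_{k+1}$, the vertex~$r$ has two non-adjacent neighbours $x$ and~$y$.
Neither is in~$D$, because there is no edge between $D$ and~$R$.

\medskip
\noindent
{\bf Case 1.} {\em There is a vertex $s\in S\setminus\{x,y\}$.}\\
Every vertex of~$S$ has a neighbour in~$D$, and every vertex of~$R$ is adjacent
to~$s$. So $D\cup\{s\}$ is a connected dominating set. It avoids $x$ and~$y$,
and thus $G-\{x,y\}$ is connected. Place $x$ and $y$ in~$A$, and apply
Lemma~\ref{l-greedy}(iii) with $U=V\setminus\{x,y\}$ and $z=r$.

\medskip
\noindent
{\bf Case 2.} {\em $S\subseteq\{x,y\}$.}\\
As $S\neq\emptyset$, we may assume that $x\in S$. Then $y\notin R$, since $y$ is
not adjacent to~$x$, and so $S=\{x,y\}$. First place $D$ by
Lemma~\ref{l-greedy}(ii), taking $z$ to be a neighbour of~$x$ in~$D$.

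If neither $x$ nor $y$ now has a neighbour in~$A$, then place both in~$A$. Each
vertex of~$R$ has at most $k-2$ other neighbours, so we can place all of~$R$
in~$B$.

Otherwise, by symmetry, $x$ has a neighbour in $A\cap D$. Place $r$ in~$A$,
which is allowed as none of its neighbours has been placed. Since $r$ has
degree $k\geq 3$, the set $R\setminus\{r\}$ is non-empty. Its vertices are all
adjacent to both $x$ and~$y$, so $U=(S\cup R)\setminus\{r\}$ is connected. Now
$x$ has two neighbours in~$A$, and we apply Lemma~\ref{l-greedy}(iii) with
$z=x$.

\medskip
\noindent
We used Lemma~\ref{l-search} at most once and Lemma~\ref{l-greedy} at most
twice. To find $x$ and~$y$, we mark $N(r)$ and scan the adjacency lists of its
vertices until we meet one with fewer than $k-1$ marked neighbours. Hence the
total time is $O(n+m)$.\qed

\medskip
Every vertex that we place in~$B$ has a neighbour in~$A$. So $A$ is a maximal
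independent set and $G[B]$ has maximum degree at most $k-1$, as the recolouring
algorithm of~\cite{BDFJP} requires.

\section{Extension: Two Degenerate Subgraphs}\label{s-pq}

Bonamy et al.~\cite{BDFJP} asked for an algorithm for general $p$ and~$q$, and
Corsini et al.~\cite{CDFGLT23} provided one. The proof above gives their result
as well. As they do, we place $p+2$ neighbours of the last vertex in~$A$ in
advance.

\begin{theorem}[\cite{CDFGLT23}]\label{t-pq}
Let $k$ and $G$ be as in Theorem~\ref{t-main}, and let $p,q\geq 0$ be integers
with $p+q=k-2$. In $O(n+m)$ time we can partition $V$ into sets $A$ and~$B$
such that $G[A]$ is $p$-degenerate and $G[B]$ is $q$-degenerate.
\end{theorem}

\begin{proof}
We may assume that $p\leq q$, so $q\geq 1$ and $p\leq k-3$. A vertex may now be
placed in~$A$ if it has at most $p$ neighbours there, and in~$B$ if it has at
most $q$ neighbours there. Lemma~\ref{l-greedy} remains true with $p+2$ in
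place of two in~(iii). Indeed, we use $A$ whenever possible, and a vertex that
cannot go in~$A$ has at most $k-(p+1)-1=q$ neighbours in~$B$. As before, we
reduce to connected $k$-regular graphs and choose $D,S,R,r,x,y$. Any $p+2$
vertices that include $x$ and~$y$ and have no neighbour in~$A$ can be placed
in~$A$, provided that we place $x$ last.

In Case~1, choose a set $X\subseteq N(r)\setminus\{s\}$ of size $p+2\leq k-1$
that contains $x$ and~$y$, and place it in~$A$. As $X$ avoids the connected
dominating set $D\cup\{s\}$, the graph $G-X$ is connected. We finish with
$z=r$.

In Case~2, we again have $S=\{x,y\}$ and place $D$ first. As $x$ has a
neighbour in~$D$, we have $|R|\leq k-1$. As $r$ has $k-2$ neighbours in~$R$, it
follows that $|R|=k-1$ and that $r$ is adjacent to the rest of~$R$. If neither
$x$ nor $y$ has a neighbour in~$A$, then place $x$, $y$ and $p$ vertices of
$R\setminus\{r\}$ in~$A$. The unplaced vertices are connected through~$r$, and
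we finish with $z=r$. Otherwise $x$, say, has a neighbour in~$A$, and we place
$p+1\leq k-2$ vertices of~$R$ in~$A$. Some vertex of~$R$ is left, so the
unplaced vertices form a connected set, and we finish with $z=x$.

The running time is $O(n+m)$, as before.\qed
\end{proof}

\section{Future Work}\label{s-con}

Our proofs use the fact that all vertices have the same degeneracy bounds. The
theorem of Borodin, Kostochka and Toft~\cite{BKT00} drops this assumption. It
has a linear-time algorithmic version~\cite{GPR24}, but the proof is
considerably longer.

\begin{open}
Does Lemma~\ref{l-search} lead to a short proof that partitions of variable
degeneracy can be found in linear time whenever the theorem of~\cite{BKT00}
guarantees them?
\end{open}

\end{document}
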